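\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QMod}{QMod}
\def\Pty{{\sf p}}
\def\mfr{\mathfrak r}
\def\mfa{\mathfrak a}
\def\mfb{\mathfrak b}
\def\mfs{\mathfrak s}
\def\kk{\Bbbk}

\begin{document}

\title[Local cohomology via the trace map]{Local cohomology of invariant subalgebras via the trace map}
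\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group $G$ acting on a noetherian algebra $R$ determines an ideal $\mfr$, the radical of the action. He and Zhang proved, under an Artin-Rees hypothesis and a cofinality hypothesis, that the Cohen-Macaulay property relative to $\mfr$ descends to $R^G$. We give a short, self-contained proof that uses no quotient categories and no skew group ring. Two trace identities and Baer's criterion show that the local cohomology of an $R$-module is unchanged by restriction to $R^G$, and the theorem follows because $R^G$ is a direct summand of $R$. The cofinality hypothesis is not needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Consider a finite group $G$ acting on a noetherian algebra $R$, with invariant subalgebra $A=R^G$. A basic problem of invariant theory is to decide which homological properties descend from $R$ to $A$. For connected graded algebras, the Artin-Schelter Cohen-Macaulay property of invariant subalgebras was studied in \cite{JZ,KKZ}. It is measured by local cohomology at the augmentation ideal.

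To treat non-isolated singularities, He and Zhang \cite{HZ} work instead with the {\it radical} $\mfr=\mfr(R,G)$ of the action and with the ideal $\mfa=\mfr\cap A$ of $A$. The number $\Pty(R,G)=\GKdim R-\GKdim R/\mfr$ is the {\it pertinency}, which Bao, He and Zhang introduced in their work on the noncommutative Auslander theorem \cite{BHZ}. The purpose of this note is to give a short proof of the main theorem of \cite{HZ}, in the following form. The definitions are recalled in Sections \ref{sec1}--\ref{sec3}.

\begin{theorem}[Theorem \ref{thm-main}]\label{thm01}
Suppose that $\GKdim R<\infty$ and that $\mfa$ has the right AR-property. Whenever $R$ is $G$-Cohen-Macaulay, the algebra $A$ is $\mfa$-Cohen-Macaulay of dimension $\Pty(R,G)$.
\end{theorem}

In \cite[Theorem 0.1]{HZ} it is also assumed that $\mfa$ and $\mfr$ are {\it cofinal}. This means that $\mfa R=R\mfa$ and that each $\mfa^nR$ contains a power of $\mfr$. We never use the first condition, and the second always holds (Lemma \ref{lem-finite}).

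The proof in \cite{HZ} establishes an equivalence between quotient categories of modules over $A$ and over the skew group ring $R*G$. It then constructs a $G$-action on extension groups in a third quotient category, identifies the invariants, and returns to local cohomology with separate arguments for pertinency $0$, $1$ and at least $2$. We replace these steps by one comparison.

\begin{theorem}[Theorem \ref{thm-base}]\label{thm02}
If $\mfa$ has the right AR-property, then $H^i_\mfa(M)\cong H^i_\mfr(M)$ for every right $R$-module $M$ and every $i\ge0$.
\end{theorem}

Since $A$ is a direct summand of $R_A$, Theorem \ref{thm01} follows at once. The proof of Theorem \ref{thm02} splits an injective $R$-module into a torsion part and a torsion-free part. The first is acyclic over $A$ by the AR-property. The second is injective over $A$ by a direct computation with the trace map (Lemma \ref{lem-baer}). Apart from definitions, nothing is quoted from \cite{HZ}. The only outside facts used are Baer's criterion, the existence of injective envelopes, and the computation of derived functors by acyclic resolutions.

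Several ingredients have earlier sources. Combining independence of the base ring with the Reynolds operator is the classical commutative argument (cf.\ \cite[Theorem 4.2.1]{BS}). Its graded noncommutative version rests on \cite[Theorem 8.3]{AZ} and is used in \cite{JZ,KKZ}; those results do not cover the ideal $\mfr$. The trace identities extend the Galois coordinates of Chase, Harrison and Rosenberg \cite{CHR}, and express the associativity of the Morita context studied by Cohen \cite{C}. Lemma \ref{lem-baer} is in the spirit of M\"uller's work on Morita contexts \cite{Mu}. Lemma \ref{lem-ess} adapts the usual Artin-Rees argument (cf.\ \cite[Section 4.2]{MR} and \cite[Lemmas 5.1 and 7.3]{HZ}).

The other two results stated in the introduction of \cite{HZ} also have short proofs. We obtain the formula for local cohomology in terms of $\Tor$ without cofinality (Corollary \ref{cor-tor}), and the equivalence of quotient categories with neither cofinality nor the AR-property (Theorem \ref{thm-equiv}). Neither result is used for Theorem \ref{thm01}.

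Throughout, $R$ is a right noetherian algebra over a field $\kk$, the finite group $G$ acts by algebra automorphisms, and modules are right modules. We assume that $|G|$ is invertible in $\kk$. This is implicit in \cite{HZ}, where the idempotent $\frac1{|G|}\sum_{g\in G}g$ is used throughout, and the theorem is false without it (Example \ref{ex-char}).

\section{Radicals and traces}\label{sec1}

Let $A=R^G$, and let $\tr:R\to A$ be the trace map $\tr(x)=\sum_{g\in G}g(x)$. It is an $A$-bimodule map, and it restricts to multiplication by $|G|$ on $A$. Hence $R=A\oplus\ker(\tr)$ as $A$-bimodules.

\begin{definition}[\cite{HZ}]\label{def-rad}
The {\it radical} $\mfr$ consists of those $r\in R$ for which there are finitely many elements $a_i,b_i\in R$ with
\begin{equation}\label{eq-pert}
\sum_i a_i\,g(b_i)=\begin{cases} r,& g=1,\\ 0,& g\ne1.\end{cases}
\end{equation}
We put $\mfa=\mfr\cap A$.
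\end{definition}

Such families can be concatenated, and $(a_i,b_i)$ can be replaced by $(xa_i,b_iy)$ for $x,y\in R$, or by $(h(a_i),h(b_i))$ for $h\in G$. So $\mfr$ is a $G$-stable ideal. In particular $\tr(\mfr)\subseteq\mfa$.

\begin{lemma}\label{lem-trace}
Let $r,a_i,b_i$ satisfy \eqref{eq-pert}. For all $x\in R$,
\begin{equation}\label{eq-trace}
rx=\sum_i a_i\tr(b_ix)\qquad\text{and}\qquad xr=\sum_i\tr(xa_i)\,b_i.
\end{equation}
\end{lemma}

\begin{proof}
For the first identity, multiply \eqref{eq-pert} on the right by $g(x)$ and sum over $g$. For the second, apply $g^{-1}$ to \eqref{eq-pert}, multiply on the left by $g^{-1}(x)$ and sum over $g$.
\end{proof}

\begin{lemma}\label{lem-finite}
The following hold.
\begin{itemize}
\item[(i)] $\mfr^{2n}\subseteq R\mfa^n$ and $\mfr^{2n}\subseteq\mfa^nR$ for all $n\ge1$.
\item[(ii)] $A$ is right noetherian, and $\mfr$ is a finitely generated right $A$-module.
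\end{itemize}
\end{lemma}

\begin{proof}
(i) If $x\in\mfr$, the traces in \eqref{eq-trace} lie in $\mfa$. This is the case $n=1$. Inductively, $\mfr^{2n+2}\subseteq\mfr^2R\mfa^n=\mfr^2\mfa^n\subseteq R\mfa^{n+1}$, and symmetrically on the other side.

(ii) Since $R=A\oplus\ker(\tr)$, every right ideal $J$ of $A$ satisfies $JR\cap A=J$. So $A$ is right noetherian. The ideal $\mfr$ is a finite sum of right ideals $rR$, and $rR\subseteq\sum_ia_iA$ by \eqref{eq-trace}. Thus $\mfr$ is a submodule of a finitely generated $A$-module.
\end{proof}

\section{Local cohomology}\label{sec2}

Let $(S,\mfs)$ denote either $(A,\mfa)$ or $(R,\mfr)$. For an $S$-module $M$, put
$$\Gamma_\mfs(M)=\{x\in M\mid x\mfs^n=0\text{ for some }n\}.$$
The module $M$ is {\it torsion} if $\Gamma_\mfs(M)=M$, and {\it torsion-free} if $\Gamma_\mfs(M)=0$. We write $H^i_\mfs=\varinjlim\Ext^i_S(S/\mfs^n,-)$ for the right derived functors of $\Gamma_\mfs$. Since $\mfa^n\subseteq\mfr^n$ and $\mfr^{2n}\subseteq\mfa^nR$, we have
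$$\Gamma_\mfa(M)=\Gamma_\mfr(M)\quad\text{for every $R$-module $M$.}$$

The next lemma is the key step.

\begin{lemma}\label{lem-baer}
A torsion-free injective $R$-module $E$ is injective over $A$.
\end{lemma}

\begin{proof}
Let $J$ be a right ideal of $A$, and let $f:J\to E$ be $A$-linear. We claim that
$$JR\longrightarrow E,\qquad \sum_ju_jx_j\longmapsto\sum_jf(u_j)x_j\qquad(u_j\in J,\ x_j\in R)$$
is well defined. Suppose that $\sum_ju_jx_j=0$. For $r\in\mfr$, the second identity in \eqref{eq-trace} and the $A$-linearity of $f$ and $\tr$ give
$$\sum_jf(u_j)x_jr=\sum_{i,j}f(u_j)\tr(x_ja_i)\,b_i=\sum_if\Big(\tr\Big(\sum_ju_jx_ja_i\Big)\Big)b_i=0.$$
As $E$ is torsion-free, $\sum_jf(u_j)x_j=0$, which proves the claim. The map is $R$-linear, so it extends to $R\to E$. The restriction to $A$ extends $f$, and Baer's criterion applies.
\end{proof}

As in \cite[Section 5]{HZ}, the ideal $\mfa$ has the {\it right AR-property} if, for all finitely generated $A$-modules $K\subseteq L$ and all $s\ge0$, there is $n\ge1$ with $K\cap L\mfa^n\subseteq K\mfa^s$.

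\begin{lemma}\label{lem-ess}
Suppose that $\mfa$ has the right AR-property. For $S=A$ or $S=R$, every essential extension $M$ of a torsion $S$-module $N$ is torsion.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-finite}, in both cases $\mfs$ is finitely generated over $A$ and $\mfs^{2n}\subseteq S\mfa^n$. Let $x\in M$. The $S$-submodule $L=x\mfs$ is finitely generated over $A$, hence so is $K=N\cap L$. Since $K$ is torsion, $K\mfa^s=0$ for some $s$. The AR-property gives $n$ with $N\cap L\mfa^n=K\cap L\mfa^n=0$. Now $L\mfs^{2n}$ is an $S$-submodule of $M$ contained in $L\mfa^n$, and $N$ is essential. Therefore $x\mfs^{2n+1}=L\mfs^{2n}=0$.
\end{proof}

\begin{theorem}\label{thm-base}
Suppose that $\mfa$ has the right AR-property. For every $R$-module $M$ and every $i\ge0$, there is an isomorphism of $A$-modules $H^i_\mfa(M)\cong H^i_\mfr(M)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-ess}, the minimal injective resolution of a torsion $A$-module consists of torsion modules. Applying $\Gamma_\mfa$ does not change it, so torsion $A$-modules are $\Gamma_\mfa$-acyclic.

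Let $I$ be an injective $R$-module, and let $T\subseteq I$ be an injective envelope of $\Gamma_\mfr(I)$. By Lemma \ref{lem-ess}, $T=\Gamma_\mfr(I)$. Hence $I=T\oplus E$ with $E$ torsion-free and injective. Over $A$, the module $T$ is torsion, and $E$ is injective by Lemma \ref{lem-baer}. So $I$ is $\Gamma_\mfa$-acyclic.

Consequently, an injective resolution $I^\bullet$ of $M$ over $R$ is a $\Gamma_\mfa$-acyclic resolution over $A$, and
\[
H^i_\mfa(M)\cong H^i(\Gamma_\mfa(I^\bullet))=H^i(\Gamma_\mfr(I^\bullet))=H^i_\mfr(M).\qedhere
\]
\end{proof}

\section{Relative Cohen-Macaulay algebras}\label{sec3}

We keep the notation of the preceding sections.

\begin{definition}[\cite{HZ}]
The algebra $A$ is {\it $\mfa$-Cohen-Macaulay of dimension $d$} if $H^i_\mfa(A)=0$ for all $i\ne d$. When $\GKdim R<\infty$, the algebra $R$ is {\it $G$-Cohen-Macaulay} if $H^i_\mfr(R)=0$ for all $i\neq\Pty(R,G)$.
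\end{definition}

\begin{theorem}\label{thm-main}
Suppose that $\mfa$ has the right AR-property. Then $H^i_\mfa(A)$ is a direct summand of the $A$-module $H^i_\mfr(R)$ for every $i$. In particular, if $\GKdim R<\infty$ and $R$ is $G$-Cohen-Macaulay, then $A$ is $\mfa$-Cohen-Macaulay of dimension $\Pty(R,G)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-base}, $H^i_\mfr(R)\cong H^i_\mfa(R)\cong H^i_\mfa(A)\oplus H^i_\mfa(\ker(\tr))$.
\end{proof}

This completes the proof of Theorem \ref{thm01}. Taking $p=\Pty(R,G)$ in the next statement gives \cite[Corollary 0.2]{HZ}.

\begin{corollary}\label{cor-tor}
Suppose that $\mfa$ has the right AR-property and that $R$ has finite right global dimension. Let $p\geq0$ be an integer with $H^i_\mfr(R)=0$ for $i\ne p$, and let $D$ be the bimodule $H^p_\mfa(A)$. Then $H^i_\mfa(M)\cong\Tor^A_{p-i}(M,D)$ for all $A$-modules $M$ and all $i\ge0$.
\end{corollary}

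\begin{proof}
Every $A$-module $M$ is an $A$-module summand of the $R$-module $M\otimes_AR$. By Theorem \ref{thm-base}, $H^i_\mfa=0$ when $i$ exceeds the global dimension of $R$. Since $A$ is right noetherian, each $H^i_\mfa$ commutes with direct sums. By Theorem \ref{thm-main}, it therefore vanishes on free modules when $i\neq p$.

An exact sequence $0\to K\to F\to M\to0$ with $F$ free gives $H^i_\mfa(M)\cong H^{i+1}_\mfa(K)$ for $i>p$. By descending induction, $H^i_\mfa=0$ for all $i>p$. Thus $H^p_\mfa$ is right exact and commutes with direct sums, so $H^p_\mfa\cong-\otimes_AD$ by the Eilenberg-Watts theorem. Finally, $(H^{p-j}_\mfa)_{j\ge0}$ is a homological $\delta$-functor whose terms with $j>0$ vanish on free modules. These terms are therefore the left derived functors of $H^p_\mfa$.
\end{proof}

The following two examples show that neither the convention on $|G|$ nor the AR-property can be omitted from Theorem \ref{thm01}. The first is a well-known ring of vector invariants (cf.\ \cite{CGHSW}).

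\begin{example}\label{ex-char}
Let $\ch\kk=2$, let $R=\kk[x_1,x_2,x_3,y_1,y_2,y_3]$, and let $G=\{1,g\}$, where $g(x_i)=x_i$ and $g(y_i)=x_i+y_i$. The families $(1,g(y_i))$ and $(y_i,1)$ show that $x_i\in\mfr$. Since $G$ acts trivially modulo the $x_i$, we get $\mfr=(x_1,x_2,x_3)$. So $R$ is $G$-Cohen-Macaulay with $\Pty(R,G)=3$. Moreover $\mfa R=\mfr$, and $\mfa$ has the AR-property because $A$ is commutative and noetherian.

As $R$ is integral over $A$, the ideals $\mfa$ and $(x_1,x_2,x_3)A$ have the same nilradical. If $H^i_\mfa(A)$ vanished for $i<3$, the homogeneous elements $x_1,x_2,x_3$ would form a regular sequence in $A$. But the invariants $u_{ij}=x_iy_j+x_jy_i$ satisfy $x_3u_{12}=x_1u_{23}+x_2u_{13}$, and $u_{12}\notin x_1A+x_2A$ because the linear invariants are spanned by the $x_i$.
\end{example}

\begin{example}
Let $\ch\kk\ne2$, and let $\Lambda$ be the path algebra of an oriented $3$-cycle modulo the paths of length two. It is self-injective, with indecomposable projectives $P_1,P_2,P_3$. Put $P=P_1\oplus P_2$, $Q=P_1\oplus P_3$ and $R=\End_\Lambda(P\oplus Q)$. Let $G=\{1,g\}$, where $g$ is conjugation by $1_P\oplus(-1_Q)$, and let $V$ be the $(-1)$-eigenspace of $g$.

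In \eqref{eq-pert} we have $r=\sum_ia_i(b_i-g(b_i))\in RV$. Conversely, the families $(1,v)$ and $(v,1)$ show that $V\subseteq\mfr$. Hence $\mfr=V\oplus V^2$ and $\mfa=V^2$. In particular $\mfa R=R\mfa$, so $\mfa$ and $\mfr$ are cofinal by Lemma \ref{lem-finite}.

The algebra $A=\End_\Lambda(P)\times\End_\Lambda(Q)$ is a product of two path algebras of a single arrow, and $\mfa$ is generated by the two idempotents corresponding to $P_1$. So $\mfa^2=\mfa$ and $\mfr\neq R$. The vertex $P_1$ is a source in one factor and a sink in the other, so the right module $A/\mfa$ is not projective. Since $A$ is hereditary, $H^1_\mfa(A)=\Ext^1_A(A/\mfa,A)\ne0$. On the other hand, $\Pty(R,G)=0$, and $R$ is $G$-Cohen-Macaulay because it is self-injective.
\end{example}

\section{Quotient categories}\label{sec4}

In this section the AR-property is not assumed. Let $B=R*G$, $\mfb=\mfr B$ and $e=\frac1{|G|}\sum_{g\in G}g$. We identify $A$ with $eBe$, and the $B$-$A$-bimodule $R$ with $Be$. Let $\QMod_\mfa A$ and $\QMod_\mfb B$ be the quotients of $\Mod A$ and $\Mod B$ by the $\mfa$-torsion and the $\mfb$-torsion modules. Each is the localization of the module category at the maps with torsion kernel and cokernel. We call these maps {\it weak isomorphisms}.

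The next result is \cite[Theorem 0.3]{HZ} with both of its hypotheses removed. The argument is the usual one for an idempotent (cf.\ \cite{Mu,HVZ}). Given Lemma \ref{lem-finite}(i), the equivalence can also be deduced from the general criterion of Chen, Li and Wu \cite[Theorem 1.2]{CLW}.

\begin{theorem}\label{thm-equiv}
The functors $\Phi=-\otimes_BR$ and $\Psi=\Hom_A(R,-)$ induce mutually quasi-inverse equivalences between $\QMod_\mfb B$ and $\QMod_\mfa A$.
\end{theorem}

\begin{proof}
Let $M$ be a $B$-module, so that $\Phi(M)=Me$. Since $\mfb^n=\mfr^nB$, we have $\Gamma_\mfb(M)=\Gamma_\mfr(M)=\Gamma_\mfa(M)$. Thus $Me$ is torsion if $M$ is. Conversely, if $Me$ is torsion, so is $MeB$. By \eqref{eq-pert}, each $r\in\mfr$ equals $|G|\sum_ia_ieb_i$ in $B$. So $\mfb$ annihilates $M/MeB$, and $M$ is torsion. As $\Phi$ is exact, a map $f$ is a weak isomorphism if and only if $\Phi(f)$ is.

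The functor $\Psi$ is right adjoint to $\Phi$. The counit $\Phi\Psi\to\mathrm{id}$ is an isomorphism, because $\Hom_A(Be,N)e\cong\Hom_A(eBe,N)\cong N$. Hence $\Psi$ also preserves weak isomorphisms, and both functors pass to the quotient categories. By the triangle identity, $\Phi$ sends the unit $M\to\Psi\Phi(M)$ to an isomorphism. So the unit is a weak isomorphism, and the induced functors are quasi-inverse.
\end{proof}

\end{document}
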